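\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\nklt}{Nklt}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\title{Effective birationality without inversion of adjunction}
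\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Di Cerbo's effective birationality theorem for adjoint linear series. Beyond basic facts on divisors, it needs only resolution of singularities and one application of Kawamata--Viehweg vanishing.
\end{abstract}
\maketitle

\section{Introduction}
The theorem discussed in this note grew out of a conjecture of Hacon and M$^{\text{c}}$Kernan \cite{HM}.

\begin{conjecture}
Given $n$ and $\kappa\geq 0$, one can find an integer $m>0$ such that $|mK_X|$ defines the Iitaka fibration of every smooth projective $n$-fold $X$ of Kodaira dimension $\kappa$.
\end{conjecture}

Varieties of general type were treated in \cite{HM}, \cite{Tak} and \cite{Tsu}. For $\kappa<n$, the canonical bundle formula \cite{FM} turns the problem into one about adjoint linear series on the base. In this way Pacienza \cite{Pac}, under positivity assumptions, and later Birkar and Zhang \cite{BZ} found non-explicit bounds which also involve two invariants of the general fiber. Di Cerbo made Pacienza's bound explicit by means of the following result, Theorem 1.3 in \cite{DC}.

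\begin{theorem}[Di Cerbo]\label{dc}
Let $(X,\Delta)$ be a projective klt pair of dimension $n$, let $M$ be a big and nef Cartier divisor and let $E$ be a pseudo-effective $\qq$-divisor. Then $|\lceil K_X+\Delta+E+mM\rceil|$ defines a birational map whenever
\[
m>\binom{n+2}{2}.
\]
\end{theorem}

The proof in \cite{DC} passes to a $\qq$-factorial model using \cite{BCHM}, and then quotes Koll\'ar's version \cite[Theorem 6.5]{Kol} of the construction of Angehrn and Siu \cite{AS}. That construction cuts down a non-klt center $Z$ through a point $x$, and its main difficulty is that $Z$ may be singular at $x$. One chooses divisors of high multiplicity at smooth points of $Z$ and lets the points tend to $x$. To see that the limit divisor is singular enough one uses the Ohsawa--Takegoshi theorem or inversion of adjunction, in the form of semicontinuity of singularities \cite[Corollary 7.8]{Kol}. Tie-breaking keeps the non-klt locus irreducible, and a second point requires further arguments. Fujino \cite{Fuj} removed tie-breaking with the help of the theory of minimal lc centers, but he too uses inversion of adjunction.

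There are other approaches. The Seshadri constant estimate of \cite{EKL} leads to a bound of order $2n^2$. Helmke \cite{Hel} stays at $x$ and bounds the multiplicity of the minimal center. Han \cite{Han} refined this, by means of subadjunction, to get linear bounds for freeness and for pluricanonical birationality. The preprint \cite{OAI} on Fujita's freeness conjecture uses semicontinuity and a variational argument. The last two works reach much better constants at the price of much longer proofs.

Our aim is a simple proof. We deduce Theorem \ref{dc} from the following statement, in which a Weil $\qq$-divisor is called big if it is $\qq$-linearly equivalent to the sum of an ample and an effective $\qq$-divisor.

\begin{theorem}\label{main}
Let $X$ be a normal projective variety of dimension $n\geq1$, let $M$ be a big and nef Cartier divisor, and set
\[
\gamma:=\frac{n(n+3)}{2}=\binom{n+2}{2}-1.
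\]
If $L$ is an integral Weil divisor such that $L-\gamma M$ is big, then $|K_X+L|$ defines a birational map.
\end{theorem}

The idea of cutting down centers with sections vanishing at a moving point is due to Angehrn and Siu, and so is the constant. What is new here, as far as we know, is that \emph{we never pass to the limit}. We keep the parameter space $T$ of the family and carry on the construction on $X\times T$. There the limit point is singular for a trivial reason: the non-lc locus is closed. Functions on $T$ use none of the positivity of $M$, and they let us push the next center back into one fiber. At the end we produce a section on $X\times T$ and restrict it to that fiber.

So the proof needs no inversion of adjunction, semicontinuity theorem, minimal centers, tie-breaking or minimal model program. A single cutting lemma, stated for one point, serves for every step, including the first. Section 2 contains the construction and Section 3 the proofs of the two theorems. In Section 4 we recall the application to the Iitaka fibration.

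\section{Ideals with parameters}
Varieties are irreducible and defined over $\mathbb{C}$. Our references for standard facts are \cite{KM} and \cite{Laz}.

\begin{definition}
A \emph{$\qq$-ideal} on a smooth variety $W$ is a finite formal product $\fa=\prod I_j^{t_j}$ of non-zero ideal sheaves with rational exponents $t_j\geq0$. The \emph{log discrepancy} of a prime divisor $F$ on a smooth birational model $\mu:Y\to W$ is
\[
\ld(F,\fa):=1+\ord_FK_{Y/W}-\sum t_j\ord_FI_j,
\]
and its \emph{center} is the closed set $\mu(F)$. We say that $\fa$ is \emph{lc} (resp.\ \emph{klt}) at $w$ if $\ld(F,\fa)\geq0$ (resp.\ $>0$) for all $F$ whose center contains $w$. The set of points where $\fa$ is not klt is denoted by $\nklt(\fa)$.
\end{definition}

A log resolution of $\fa$ is a projective birational morphism $\mu:Y\to W$, with $Y$ smooth, such that $I_j\oo_Y=\oo_Y(-D_j)$ and $\Sigma:=\supp(K_{Y/W}+\sum D_j)$ has simple normal crossings. The lc and klt conditions can be tested on the finitely many components of $\Sigma$, see \cite[Section 2.3]{KM}. In particular $\nklt(\fa)$ is closed, and both conditions are unchanged by pulling back to $W\times C$ with $C$ smooth.

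We will use the usual formula for a weighted blow-up. Let $y_0,\dots,y_e$, with $e\geq1$, be part of a coordinate system at $p\in Y$, and suppose that every component of $\Sigma$ through $p$ is one of the $F_i:=\{y_i=0\}$. The blow-up of $\{y_0=\dots=y_e=0\}$ with weights $(q,1,\dots,1)$ gives a divisor $G$ with $\ord_Gy_0=q$, $\ord_Gy_i=1$ for $i\geq1$, and
\begin{equation}\label{wt}
\ld(G,\fa)=q\ld(F_0,\fa)+\sum_{i=1}^e\ld(F_i,\fa).
\end{equation}

For the rest of this section $X$ is a smooth projective variety of dimension $n\geq1$ and $H$ is an ample $\qq$-divisor on $X$. We omit pull-backs by projections from the notation.

\begin{definition}
A \emph{parameter space} is a smooth affine variety $T$ with a marked point $o$. We identify $X$ with the fiber $X\times\{o\}\subset X\times T$ and write $\fm$ for the ideal of this fiber. An ideal $I$ on $X\times T$ is \emph{generated in degree $k\geq0$} if $kH$ is a base point free integral divisor and $I\otimes\oo(kH)$ is globally generated. Every factor $I_j$ of a $\qq$-ideal on $X\times T$ will come with a choice of such a degree $k_j$, and we set
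\[
\deg\prod I_j^{t_j}:=\sum t_jk_j.
\]
\end{definition}

A product $T\times C$ of parameter spaces is marked by $(o,o)$, and pulling back to $X\times T\times C$ preserves degrees. Since $T$ is affine, $\fm$ is generated in degree $0$. For the same reason, if $I$ is generated in degree $k$ then so is $I+\fm^\ell$, \emph{for every} $\ell\geq1$. The zero set of this ideal is $V(I)\cap X$. Thus the following standard approximation does not change degrees.

\begin{lemma}\label{trunc}
If a $\qq$-ideal $\fa I^t$ on $X\times T$ is not lc at $x\in X$, then neither is $\fa(I+\fm^\ell)^t$ for $\ell\gg0$.
\end{lemma}

\begin{proof}
We may assume $\dim T>0$. On a log resolution of $\fa I^t$ there are a component $F_0$ of $\Sigma$ with $\ld(F_0,\fa I^t)<0$ and a point $p\in F_0$ over $x$. Apply \eqref{wt} to a full coordinate system at $p$, with $q\gg0$. We get a divisor $G$ with center $\{x\}$ and $\ld(G,\fa I^t)<0$. As $\ord_G\fm\geq1$, we have $\ord_G(I+\fm^\ell)=\ord_GI$ for all $\ell\geq\ord_GI$.
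\end{proof}

The next lemma is the cutting step.

\begin{lemma}\label{cut}
Let $\fa$ be a $\qq$-ideal on $X\times T$, let $\mu:Y\to X\times T$ be a log resolution, and let $F\subset Y$ be a prime divisor with $\ld(F,\fa)=0$ whose center $Z$ lies in $X$. Put $e:=\dim Z$, and assume $H^e\cdot Z>1$ if $e>0$. Fix $x\in Z$ and an integer $d\geq\max\{e,1\}$. Then there are a parameter space $C$ and a $\qq$-ideal $\fc=J^{d/k}$ of degree $d$ on $X\times T\times C$ such that
\begin{enumerate}
\item $\dim(V(J)\cap X)<d$;
\item $\fa\fc$ is not lc at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be large and divisible. By Serre's theorems, $H^0(X,kH)$ surjects onto $R:=H^0(Z,kH|_Z)$, and the ideal $J_0$ of $Z$ in $X\times T$ is generated in degree $k$. If $e=0$, take $C$ to be a point and $J=J_0$. Then (1) is clear, and (2) holds because $\ord_FJ_0>0$.

Suppose $e>0$. Since $H^e\cdot Z>1$, we may assume $\dim R>\binom{k+e}{e}$. So for every smooth point $z\in Z$ there is a non-zero $s\in R$ with $\ord_zs>k$. Such pairs $(z,[s])$ form a closed subset of $Z_{\rm reg}\times\pp(R)$, where $\pp(R)$ is the space of lines in $R$. Choose a component which dominates $Z$, take its closure in $Z\times\pp(R)$, and resolve it. The result is a smooth projective variety mapping onto $Z$. Let $o$ be a point of it over $x$, and let $C$ be an affine neighborhood of $o$ on which the tautological line bundle is trivial. We obtain a dominant morphism $g:C\to Z$ and a family of sections $s=(s_c)\in R\otimes\oo(C)$ with
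\[
g(o)=x,\qquad s_o\neq0,\qquad \ord_{g(c)}s_c>k\ \text{ whenever }g(c)\in Z_{\rm reg}.
\]
Let $J$ be the ideal in $X\times T\times C$ of the subscheme $\{s=0\}\subset Z\times C$. It is generated in degree $k$, by the generators of $J_0$ and a lift of $s$ to $H^0(X,kH)\otimes\oo(C)$. Moreover $V(J)\cap X=\{s_o=0\}\subsetneq Z$, which gives (1).

The graph $\Gamma\subset Z\times C$ of $g$ is irreducible and contains $(x,o)$. To prove (2) it is therefore enough to find a divisor $G$ with center $\Gamma$ and $\ld(G,\fa\fc)<0$, and for this we can work at a general point of $\Gamma$.

Choose a general point $p\in F$. Then $p$ lies on no other component of $\Sigma$, the point $z:=\mu(p)$ is in $Z_{\rm reg}$, the map $F\to Z$ is smooth at $p$, and $z=g(c)$ for some $c\in C$. Let $z_1,\dots,z_e$ be functions on $X\times T$ near $z$ which restrict to coordinates on $Z$. Near $(z,c)$ the functions $z_i-z_i\circ g$ generate the ideal of $\Gamma$ in $Z\times C$, and by Taylor expansion $s$ lies in the $(k+1)$-st power of this ideal. On $Y\times C$, let $y_0$ be a local equation of $F\times C$ and let $y_i:=z_i\circ\mu-z_i\circ g$. Since $F\to Z$ is smooth at $p$, the functions $y_0,\dots,y_e$ are part of a coordinate system at $(p,c)$, and their common zero locus near this point dominates $\Gamma$. Also, near $(p,c)$,
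\[
J\oo_{Y\times C}\subset(y_0)+(y_1,\dots,y_e)^{k+1}.
\]
Let $G$ be given by the blow-up with weights $(k+1,1,\dots,1)$. Its center is $\Gamma$, and $\ord_GJ\geq k+1$. The divisors $\{y_i=0\}$ with $i\geq1$ have log discrepancy $1$, so $\ld(G,\fa)=e$ by \eqref{wt}. Hence
\[
\ld(G,\fa\fc)\leq e-\frac dk(k+1)<0.\qedhere
\]
\end{proof}

\begin{remark}
The family $s$ and the computation at a general point are modeled on \cite[6.8]{Kol}. There one has to show that the special member of the family is singular. We claim this only for the total space, which is why inversion of adjunction does not appear.
\end{remark}

We now iterate the two lemmas. As in \cite{Fuj} we work at the lc threshold, and as in \cite{GL} we record at which points the construction is still lc.

\begin{proposition}\label{iso}
Let $x_1\neq x_2$ be points of $X$, and assume that $H^{\dim Z}\cdot Z>1$ for every positive-dimensional subvariety $Z\subseteq X$ containing one of them. Then there are a parameter space $T$ and a $\qq$-ideal $\fd$ on $X\times T$ such that
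\begin{enumerate}
\item $\deg\fd\leq\gamma=n(n+3)/2$;
\item $\nklt(\fd)$ contains $x_1$ and $x_2$, and one of them is an isolated point of it.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a pair of $\qq$-ideals $(\fa,\fb)$ on some $X\times T$, with $\fb=I^t$, \emph{admissible} if $\fa\fb$ is lc at neither of the two points, while $\fa$ is lc at one of them at least. Its degree is $\deg\fa\fb$. We attach to it the integers
\[
d:=\dim(V(I)\cap X)\geq0,\qquad r:=\#\{i\:|\:\fa\text{ is lc at }x_i\}\in\{1,2\}.
\]
By Lemma \ref{trunc} we can always arrange that $V(I)\subset X$, without changing $d$, $r$ or the degree. We start from $T=\mathbb{A}^1$ and the pair $(\oo,\fm^2)$, which is admissible of degree $0$, with $d=n$ and $r=2$.

Let $(\fa,\fb)$ be admissible with $d>0$ and $V(I)\subset X$. Let $\lambda\in[0,1)$ be the largest number such that $\fa\fb^\lambda$ is lc at one of the points, say at $x_1$. Computing on a log resolution of $\fa\fb$, we see that $\lambda$ exists and is rational, and that there is a divisor $F$ whose center $Z$ contains $x_1$, with
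\[
\ld(F,\fa\fb^\lambda)=0\quad\text{and}\quad\ord_FI>0.
\]
Thus $Z\subset V(I)\subset X$ and $\dim Z\leq d$. Lemma \ref{cut} gives a $\qq$-ideal $\fc$ of degree $d$ on $X\times T\times C$ such that $\fa\fb^\lambda\fc$ is not lc at $x_1$. There are two possibilities.
\begin{enumerate}
\item[(a)] $\fa\fb^\lambda\fc$ is not lc at $x_2$. Then $(\fa\fb^\lambda,\fc)$ is admissible, $d$ has dropped, and $r$ has not increased.
\item[(b)] $\fa\fb^\lambda\fc$ is lc at $x_2$. Then $(\fa\fb^\lambda\fc,\fb^{1-\lambda})$ is admissible, since its product is $\fa\fb\fc$. Here $d$ is unchanged and $r$ has dropped from $2$ to $1$.
\end{enumerate}
In both cases the degree grows by at most $d$. Case (a) occurs at most once for each value of $d$, and case (b) at most once in all. So we reach an admissible pair $(\fa,\fb)$ with $d=0$ and degree at most
\[
\bigl(n+(n-1)+\dots+1\bigr)+n=\gamma.
\]

Arrange once more that $V(I)\subset X$, so that $V(I)$ is finite, and say that $\fa$ is lc at $x_1$. For a small rational $\epsilon>0$, the $\qq$-ideal $\fd:=\fa^{1-\epsilon}\fb$ is still lc at neither point, while $\fa^{1-\epsilon}$ is klt at $x_1$. Since $\nklt(\fd)\subset\nklt(\fa^{1-\epsilon})\cup V(I)$, the point $x_1$ is isolated in $\nklt(\fd)$.
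\end{proof}

\section{Adjoint maps}
We need the vanishing theorem over an affine base, see \cite[Theorem 1-2-3]{KMM}.

\begin{theorem}[Kawamata--Viehweg]\label{kv}
Let $Y\to T$ be a projective morphism from a smooth variety onto an affine variety. Let $Q$ be a $\qq$-divisor on $Y$ which is nef and big over $T$ and whose fractional part has simple normal crossing support. Then $H^1(Y,\oo_Y(K_Y+\lceil Q\rceil))=0$.
\end{theorem}

What remains is Nadel's usual argument, carried out on $X\times T$.

\begin{proof}[Proof of Theorem \ref{main}]
Write
\[
L\sim_\qq\gamma(M+A)+A+P,
\]
where $A$ is an ample and $P$ an effective $\qq$-divisor. We first reduce to the smooth case. The divisor $L-P$ is $\qq$-Cartier, so on a projective resolution $\pi:X'\to X$ we can set $L':=\lceil\pi^*(L-P)+\pi_*^{-1}P\rceil$. Then $L'-\gamma\pi^*M$ is big and $\pi_*(K_{X'}+L')=K_X+L$. Hence $H^0(X',K_{X'}+L')\subset H^0(X,K_X+L)$ inside the function field, and it suffices to treat $X'$, $L'$ and $\pi^*M$.

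Assume now that $X$ is smooth, with $A$ and $P$ as above, and put $H:=M+A$. Write also $M\sim_\qq A'+P'$ with $A'$ ample and $P'$ effective, and let $U:=X\setminus\supp(P+P')$. If a subvariety $Z$ of dimension $e>0$ meets $U$, then $M|_Z$ is a big and nef line bundle, so
\[
H^e\cdot Z>M^e\cdot Z\geq1.
\]
Therefore Proposition \ref{iso} applies to any two distinct points $x_1,x_2\in U$. It gives $\fd=\prod I_j^{t_j}$ on $W:=X\times T$, with $I_j$ generated in degree $k_j$ and with, say, $x_1$ isolated in $\nklt(\fd)$.

Let $\mu:Y\to W$ be a common log resolution of $\fd$ and $P\times T$. Write $I_j\oo_Y=\oo_Y(-D_j)$ and $D:=\mu^*P+\sum t_jD_j$. Each $k_j\mu^*H-D_j$ is base point free, so
\[
\mu^*L-D\sim_\qq\sum t_j(k_j\mu^*H-D_j)+\mu^*\bigl((\gamma-\deg\fd)H+A\bigr)
\]
is nef and big over $T$. Consider the multiplier ideal $\jj:=\mu_*\oo_Y(K_{Y/W}-\lfloor D\rfloor)\subset\oo_W$. The Leray spectral sequence and Theorem \ref{kv} give
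\[
H^1(W,\oo_W(K_W+L)\otimes\jj)\hookrightarrow H^1(Y,\oo_Y(K_Y+\mu^*L-\lfloor D\rfloor))=0.
\]
So every section of $K_W+L$ on the subscheme defined by $\jj$ extends to $W$. On $U\times T$ the support of this subscheme is $\nklt(\fd)$. It contains $x_2$, and $\{x_1\}$ is a connected component of it. Thus $K_W+L$ has a section which vanishes at $x_2$ but not at $x_1$. Its restriction to $X=X\times\{o\}$ is a section of $K_X+L$ with the same property.

It follows that $|K_X+L|$ is non-empty and that its map is injective on the complement of the base locus in $U$. In characteristic zero such a map is birational onto its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dc}]
Put $L:=\lceil\Delta+E+mM\rceil$, so that $\lceil K_X+\Delta+E+mM\rceil=K_X+L$. Then
\[
L-\gamma M\geq E+(m-\gamma)M.
\]
Pseudo-effectivity of $E$, whether or not it is $\qq$-Cartier, means that $E+A$ is big for every ample $\qq$-divisor $A$. As $m>\gamma$ and $M$ is big, the right-hand side is big, and Theorem \ref{main} applies.
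\end{proof}

\begin{remark}
The statement in \cite{DC} calls $M$ a $\zz$-divisor. This has to mean Cartier, as it does in Proposition 2.3 and Corollary 2.7 there. Indeed, on the klt surface $X=\pp(1,1,6)$ the Weil divisor $M=\oo(1)$ is ample, but $K_X+7M=\oo(-1)$ has no sections.
\end{remark}

\section{Iitaka fibration}
For completeness we include Di Cerbo's deduction of his bound for the Iitaka fibration, Theorem 1.4 in \cite{DC}. Let $X$ be a smooth projective variety of Kodaira dimension $\kappa\geq1$, with Iitaka fibration $f:X\dashrightarrow Y$, and let $F$ be a smooth model of the general fiber. Let $b$ be the least positive integer with $|bK_F|\neq\emptyset$, and let $\beta$ be the middle Betti number of a smooth model of the associated cyclic cover of $F$. Let $N$ be the least common multiple of the integers $\ell>0$ with $\varphi(\ell)\leq\beta$, where $\varphi$ is Euler's function. By \cite{FM}, a suitable smooth projective model $Y$ carries $\qq$-divisors $B_Y$ and $M_Y$ such that:
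\begin{enumerate}
\item $bNM_Y$ is a nef Cartier divisor;
\item each coefficient of $B_Y$ has the form $1-v/(bNu)$, where $u$ and $v$ are positive integers and $v\leq bN$;
\item if $b$ divides $m>0$, then $f$ identifies $H^0(Y,\lfloor m(K_Y+B_Y+M_Y)\rfloor)$ with $H^0(X,mK_X)$.
\end{enumerate}

\begin{corollary}[Di Cerbo]
If $M_Y$ is big and $K_Y+B_Y$ is pseudo-effective, then $|mK_X|$ defines the Iitaka fibration for every multiple $m$ of $bN$ with $m>bN\binom{\kappa+2}{2}$.
\end{corollary}

\begin{proof}
If $a=1-v/(bNu)$ is a coefficient of $B_Y$, then $ma\in\frac1u\zz$, so the fractional part of $ma$ is at most $1-1/u\leq a$. Hence $\lfloor mB_Y\rfloor\geq(m-1)B_Y$, and $E:=(m-1)K_Y+\lfloor mB_Y\rfloor$ is pseudo-effective. Since
\[
\lfloor m(K_Y+B_Y+M_Y)\rfloor=K_Y+E+\frac{m}{bN}(bNM_Y),
\]
we conclude by Theorem \ref{dc} and (3).
\end{proof}

\end{document}
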